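\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Completeness of nonlinear eigenfunctions]{Completeness of the
nonlinear eigenfunctions that obstruct analytic hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf ABSTRACT} For $0\le k<l$ and $(k,l)\ne(0,1)$ the pencil
$-d^2/dx^2+(x^l-\zeta x^k)^2$ has eigenvalues, and therefore
$\partial_x^2+(x^k\partial_y-x^l\partial_t)^2$ is not analytic
hypoelliptic (Christ, Hoshiro, O. and R.~D. Costin). We prove that in all
these cases the root functions are complete in $L^2(\RR)$, and that those
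with $\Im\zeta>0$ already suffice. The monomials may be replaced by
arbitrary real polynomials of the same degrees. We also find the
asymptotic distribution of the whole spectrum, and extend completeness to
radial pencils in every dimension.

\section{Introduction and result}

An operator $P$ with real analytic coefficients is analytic hypoelliptic
if every distribution $u$ is real analytic wherever $Pu$ is. Sums of
squares of real vector fields satisfying the bracket condition have the
corresponding $C^\infty$ property (H\"ormander \cite{Hor}), but need not
have the analytic one (Baouendi and Goulaouic \cite{BG}). A much studied
family of examples is
\begin{equation}\label{P}
P=\partial_x^2+(x^k\partial_y-x^l\partial_t)^2,\qquad 0\le k<l .
\end{equation}
Separation of variables leads to the quadratic pencil
\begin{equation}\label{Pz}
P_\zeta=-\frac{d^2}{dx^2}+\bigl(p(x)-\zeta q(x)\bigr)^2
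\end{equation}
with $p=x^l$, $q=x^k$. Each of its eigenvalues produces a non-analytic
solution of $Pu=0$.

Eigenvalues were shown to exist by Pham The Lai and Robert \cite{PR} for
$(k,l)=(0,2)$, by Christ \cite{Ch} for $k=0$, $l\ge2$, and by Hoshiro
\cite{Ho} under arithmetic conditions on $k$ and $l$. O. Costin and
R.~D. Costin \cite{CC} settled the remaining pairs, so that eigenvalues
exist whenever $(k,l)\ne(0,1)$. They construct one array of eigenvalues
and mention that there are others. Chanillo, Helffer and Laptev
\cite{CHL} gave a proof by traces for $l>2k+1$.

One eigenvalue is enough for the application to (\ref{P}). From the
spectral side the natural questions are whether the root functions span
the whole space, and how all the eigenvalues are distributed. Completeness
is known for $k=0$ and $l$ even: see \cite{PR} for $l=2$, and Aboud
\cite{Ab} and Aboud and Robert \cite{AR} in general (there is a survey in
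\cite[\S3]{AJMR}). For $k=0$ the asymptotics of the eigenvalues were found
by Yu \cite{Yu}. It is noted in \cite{CHL} that odd $l$ appears to be
beyond the method of \cite{PR}, and we know of no completeness theorem for
$k\ge1$.

In this paper we answer both questions for all real polynomials $p,q$ of
degrees $l>k\ge0$. The root functions of (\ref{Pz}) are complete if and
only if $(k,l)\ne(0,1)$ (Theorem~\ref{complete}). The number of
eigenvalues with $|\zeta|\le r$ is
\[
\left(\frac{4(l-k)\,\gamma}{\pi(k+1)(l+1)}+o(1)\right)r^{\frac{l+1}{l-k}},
\qquad
\gamma=\begin{cases}\cos\frac{\pi}{2l}&\text{if $k=0$ and $l$ is odd,}\\
1&\text{otherwise,}\end{cases}
\]
and they concentrate along two or four explicit rays
(Theorem~\ref{weyl}). The pair $(0,1)$ is the one for which $\gamma=0$.
Completeness also holds for radial pencils in $\RR^n$
(Theorem~\ref{radial}). We do not treat non-radial pencils in several
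variables, or the convergence of eigenfunction expansions.

\section{Outline of proof}

The link with (\ref{P}) is the following known fact. Its proof is recalled
at the end of \S\ref{secradial}.

\begin{Lemma}[\cite{Ho}]\label{reduction}
If $p=x^l$, $q=x^k$ and $P_\zeta f=0$ for some $\zeta\in\CC$ and some
bounded $f\not\equiv0$, then $P$ is not analytic hypoelliptic.
\end{Lemma}

From now on $p,q$ are real polynomials of degrees $l>k\ge0$. After real
rescalings of $x$ and $\zeta$ and a change of sign, we may and do assume
that both are monic. Put
\[
m=l-k,\qquad \rho=\frac{l+1}{m}>1,\qquad \theta_0=\frac{\pi}{2\rho},\qquad
c_0=\frac{m}{(k+1)(l+1)} .
\]
The domain of $P_\zeta$ is $\mathcal D=\{f\in H^2(\RR):x^{2l}f\in L^2\}$.
A \emph{Jordan chain} at an eigenvalue $\zeta_0$ is a sequence
$f_0\ne0,f_1,\dots,f_d$ in $\mathcal D$ with
\[
P_\zeta\sum_{j=0}^d(\zeta-\zeta_0)^jf_j=O\bigl((\zeta-\zeta_0)^{d+1}\bigr).
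\]
Its members are the \emph{root functions}. We set $f_{-1}=0$.

\begin{Theorem}\label{complete}
Let $(k,l)\ne(0,1)$.

(i) The root functions belonging to the eigenvalues with $\Im\zeta_0>0$
span a dense subspace of $L^2(\RR)$.

(ii) The pairs $(f_j,\zeta_0f_j+f_{j-1})$, taken over all Jordan chains at
all eigenvalues, span a dense subspace of $L^2(\RR)\oplus L^2(\RR)$.
\end{Theorem}

These properties are known as half-range completeness and two-fold
completeness in the sense of Keldysh \cite{Ma}. Together with
Lemma~\ref{reduction}, either one implies the main theorem of \cite{CC}.
For $(k,l)=(0,1)$ there are no eigenvalues: the solutions decaying at
$+\infty$ and at $-\infty$ are translates of those of $f''=x^2f$, which
are independent.

In the next statement eigenvalues are counted with their multiplicities as
zeros of the Wronskian $D$ of \S\ref{secD}.

\begin{Theorem}\label{weyl}
Consider the following rays and densities.

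(a) For $m$ even: $\arg\zeta=\pm\theta_0$, each with density $2c_0/\pi$.

(b) For $m$ odd and $k\ge1$: $\arg\zeta=\pm\theta_0$ and
$\pi\pm\theta_0$, each with density $c_0/\pi$.

(c) For $m$ odd and $k=0$: $\arg\zeta=\pm\pi/2$, each with density
$(2c_0/\pi)\cos\frac{\pi}{2l}$.

\noindent Let $S$ be a sector with vertex $0$ whose sides are not among
these rays, and let $d_S$ be the sum of the densities of the rays in $S$.
Then $S$ contains $(d_S+o(1))r^\rho$ eigenvalues with $|\zeta|\le r$.
\end{Theorem}

The array announced in \cite{CC} has $\arg\zeta_M\to\theta_0$ and
$|\zeta_M|^\rho\sim\pi M/c_0$, so it accounts for one quarter of the
spectrum. For the eigenvalues that they treat, \cite{CC} and \cite{Yu}
give finer information than Theorem~\ref{weyl}.

\begin{Theorem}\label{radial}
Let $n\ge2$ and let $p,q$ be even polynomials. Then (i) and (ii) of
Theorem~\ref{complete} hold for $-\Delta+(p(|x|)-\zeta q(|x|))^2$ in
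$L^2(\RR^n)$. For even $k<l$ the operator
$\Delta_x+(|x|^k\partial_y-|x|^l\partial_t)^2$ is not analytic
hypoelliptic.
\end{Theorem}

Let $\CC_+$ be the open upper half-plane. Keldysh's duality argument
reduces Theorem~\ref{complete} to:

\begin{Proposition}\label{key}
Let $(k,l)\ne(0,1)$. Let $g(\zeta)\in L^2(\RR)$ be holomorphic near
$\overline{\CC_+}$ and bounded on $\overline{\CC_+}$. If
$u(\zeta)=P_\zeta^{-1}g(\zeta)$ has no poles in $\CC_+$, then
$\|u(\zeta)\|_{L^2}$ is bounded on $\overline{\CC_+}$.
\end{Proposition}

It also restricts the decay of solutions of the form $e^{it}U(x,y)$ of the
partial differential equation.

\begin{Corollary}\label{decay}
Let $(k,l)\ne(0,1)$ and let $U\in\mathcal S(\RR^2)$ satisfy
$\partial_x^2U+(q\partial_y-ip)^2U=0$ for $y>0$. If
$\|U(\cdot,y)\|_{L^2}=O(e^{-Ny})$ as $y\to+\infty$ for every $N$, then
$U=0$ for $y>0$.
\end{Corollary}

The function $u$ has order at most $\rho$. The classical way to bound it
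requires rays of moderate resolvent growth at angular distance at most
$\pi/\rho$. Here one has only the real axis and, for even $m$, the rays of
the left half-plane. This is too little when $m$ is odd or $\rho>2$.

We study instead the indicator $\sigma(\theta)\ge0$ of $u$. When $u$ is
exponentially large, it is concentrated near the points where
$x^m=\Re\zeta$. These points move with $\zeta$, and this forces
$H=\sigma-\Phi$ to be trigonometrically convex where $\sigma>0$, with
$\Phi=c_0|\cos\theta|^\rho$ there. A lower bound for the Wronskian gives
$H\le\Phi$. At an endpoint $\alpha$ of $\{\sigma>0\}$ we have $H=-\Phi$,
so convexity gives $H(\alpha+\pi/\rho)\ge\Phi(\alpha)$. This is
impossible, because $\Phi$ has decreased in between. For odd $m$ the bound
on the Wronskian depends on the fact that the zeros of $q$, real or not,
reflect waves (Lemma~\ref{reflect}).

The use of the Wronskian as an entire function follows Christ \cite{Ch}.
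The idea of passing the classical angle restriction with WKB estimates and
indicators is due to Tumanov \cite{Tu}, who applied it to
$-d^2/dx^2+cx^{2/3}$. We also use Agmon's weighted estimates \cite{Ag} and
scaling limits of subharmonic functions as in \cite{Az}. The standard
facts we need are stated in the Appendix.

\section{Main Proofs}

\subsection{Notations}

We assume $(k,l)\ne(0,1)$ throughout. The letters $c,C$ denote positive
constants, $R\to+\infty$ is a parameter, and $\|\cdot\|$ is the $L^2$
norm. We write $[f]_x=|f(x)|+|f'(x)|$ and
\[
\kappa=p-\zeta q,\qquad W(x)=\int_0^x\kappa,\qquad
W_0(s,\zeta)=\frac{s^{l+1}}{l+1}-\zeta\frac{s^{k+1}}{k+1}.
\]
When the spectral parameter is written $R\zeta$, both $\kappa$ and $W$ are
taken at $R\zeta$, while $W_0$ is taken at $\zeta$. For bounded $s,\zeta$
we then have $W(R^{1/m}s)=R^\rho(W_0(s,\zeta)+o(1))$, and this relation
can be differentiated in $s$.

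Let $a=\Re\zeta$ and $a_+=\max(a,0)$. On $s\ge0$ the function $\Re W_0$
decreases from $0$ to its minimum $-\phi(\zeta)$ at $s=a_+^{1/m}$ and then
increases, where
\[
\phi(\zeta)=c_0a_+^\rho .
\]
Let $b(\zeta)=2c_0\Re(\zeta^\rho)$ for $|\arg\zeta|\le\theta_0$, and
$b=0$ elsewhere. This function is continuous and nonnegative. Finally,
\[
B(\zeta)=b(\zeta)+b((-1)^m\zeta),\qquad
\Phi(\zeta)=\max\{\phi(\zeta),\phi((-1)^m\zeta)\}.
\]

\subsection{General setting}

\begin{Lemma}\label{elem}
(i) For $f\in\mathcal D$ we have
$\|f\|^2\le C(\|f'\|^2+\|\kappa f\|^2)$, uniformly in $\zeta\in\RR$.

(ii) For a compact interval $J$ we have, uniformly in $f\in H^1(J)$,
\[
\int_J|f|^2\le o(1)\int_J\bigl(|f'|^2+R^2q^2|f|^2\bigr).
\]
\end{Lemma}

The operator $P_0$ is self-adjoint on $\mathcal D$, and
$P_\zeta-P_0:\mathcal D\to L^2$ is compact. By (i) and the analytic
Fredholm theorem, $P_\zeta^{-1}:L^2\to\mathcal D$ is meromorphic, its
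poles are the eigenvalues, and
\begin{equation}\label{realbound}
\|u\|_{H^1}+\|\kappa u\|\le C\|P_\zeta u\|\qquad(\zeta\in\RR).
\end{equation}

The next lemma limits the growth of solutions along a path.

\begin{Lemma}\label{gron}
Let $P_{R\zeta}u=g$ and let $\Gamma$ be a path from $s_1$ to $s_2$, which
is a real segment unless $g=0$. Uniformly for bounded $\zeta$ and for
paths of bounded length in a bounded set,
\begin{align}
[u]_{s_2}&\le\bigl([u]_{s_1}+\|g\|\bigr)
 \exp\Bigl(\int_\Gamma|d\Re W|+o(R)\Bigr),\label{G1}\\
[u]_{R^{1/m}s_2}&\le\bigl([u]_{R^{1/m}s_1}+\|g\|\bigr)
 \exp\Bigl(R^\rho\int_\Gamma|d\Re W_0|+o(R^\rho)\Bigr).\label{G2}
\end{align}
\end{Lemma}

Both lemmas are proved in \S\ref{pfelem}.

\subsection{Small solutions}

\begin{Lemma}\label{wkb}
The equation $P_\zeta f=0$ has a solution $f_+$, entire in $(x,\zeta)$,
with $f_+\sim x^{-l/2}e^{-W}$ as $x\to+\infty$. As $\zeta\to\infty$,
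\[
f_+=\kappa^{-1/2}e^{-W}\bigl(1+O(|\zeta|^{-1})\bigr),\qquad
f_+'=-\kappa f_+\bigl(1+O(|\zeta|^{-1})\bigr)
\]
for a suitable branch of the root, uniformly in each of the following
regions:

(a) $|\arg x|\le\pi/(2l+2)$ and $|x|\ge K|\zeta|^{1/m}$, where $K>1$ is a
large constant;

(b) $x\ge x_0(\eps)$ and $\theta_0+\eps\le|\arg\zeta|\le\pi$, where
$\eps>0$ is arbitrary.
\end{Lemma}

\begin{Lemma}\label{upper}
Uniformly as $\zeta\to\infty$,
\[
\log[f_+]_0\le b(\zeta)+o(|\zeta|^\rho),\qquad
\log\|f_+\|_{L^2(0,\infty)}\le b(\zeta)+\phi(\zeta)+o(|\zeta|^\rho).
\]
\end{Lemma}

See \S\ref{pfwkb} and \S\ref{pfupper} for the proofs. The substitution
$x\to-x$ turns $P_\zeta$ into a pencil of the same kind with parameter
$(-1)^m\zeta$. It gives a solution $f_-$ decaying at $-\infty$, which
satisfies the mirror images of Lemmas \ref{wkb} and \ref{upper}.

\subsection{The Wronskian}\label{secD}

The eigenvalues are the zeros of the entire function
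$D(\zeta)=f_+f_-'-f_+'f_-$, which is real on $\RR$. Put
\[
v_R(\zeta)=R^{-\rho}\log|D(R\zeta)| .
\]
Cases (a), (b), (c) below are those of Theorem~\ref{weyl}.

\begin{Lemma}\label{reflect}
In case (b) there is no sequence $R\to\infty$ along which
$\limsup\sup_Xv_R<0$ for every compact subset $X$ of
\[
\Sigma=\{\zeta\ne0:\theta_0<|\arg\zeta|<\pi-\theta_0\}.
\]
\end{Lemma}

This is proved in \S\ref{pfreflect}.

\begin{Proposition}\label{det}
As $R\to\infty$, $v_R\to v$ in $L^1_{\rm loc}(\CC)$. In cases (a) and (b),
$v=B$. In case (c), $v=2c_0\Re((\pm\zeta)^\rho)$ for $\pm\Re\zeta\ge0$; in
particular $v=B$ for $|\arg(\pm\zeta)|\le\theta_0$.
\end{Proposition}

\begin{proof}
Lemma~\ref{upper} gives $v_R\le B+o(1)$ locally uniformly. Let $\zeta\ne0$
be real, and take the spectral parameter $R\zeta$. Then
\begin{equation}\label{ff}
(f_+f_+')'=f_+'^2+\kappa^2f_+^2\ge2|\kappa|\,|f_+f_+'| ,
\end{equation}
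and $f_+f_+'\to0$ at $+\infty$. Hence $f_+>0>f_+'$, and similarly
$f_-,f_-'>0$. Integrate (\ref{ff}) from $0$ to $R^{1/m}s$, with $s$ large,
and use Lemma~\ref{wkb}(a):
\[
R^{-\rho}\log|f_+f_+'|(0)\ge-2W_0(s)+2\int_0^s|dW_0|+o(1)=2b(\zeta)+o(1).
\]
The mirror inequality holds for $f_-$. Since
$D\ge2|f_+f_+'f_-f_-'|^{1/2}$, we get $v_R\to B$ on $\RR\setminus\{0\}$.

By \S\ref{appsub}, every sequence $R\to\infty$ has a subsequence along
which $v_R$ converges in $L^1_{\rm loc}$ to a subharmonic function
$\tilde v\le B$, with $\tilde v=B$ on $\RR\setminus\{0\}$. We must show
that $\tilde v=v$. By the maximum principle, $\tilde v=B$ in every open
sector which meets $\RR$ and in which $B$ is harmonic. This settles case
(a).

In case (b) there remains $\Sigma$, where $\tilde v\le B=0$. By the
maximum principle and symmetry in $\RR$, either $\tilde v=0$ in $\Sigma$
or $\tilde v<0$ in $\Sigma$. The second alternative contradicts
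Lemma~\ref{reflect}, by (\ref{hartogs}).

In case (c) we have $l\ge3$ and $\rho\le4/3$. We estimate $D(iR)$. The
function $W_0=s^{l+1}/(l+1)-is$ has the critical points
$s_1=e^{i\pi/(2l)}$ and $s_2=-\bar s_1$. The values $W_0(s_j)=-ic_0s_j$
have modulus $c_0$ and the same real part $w=c_0\sin\frac\pi{2l}$. On
$s_1+[0,\infty)$ we have $\Re W_0'=\Re s^l\ge0$. So Lemma~\ref{wkb}(a) and
(\ref{G2}) give
\[
\log[f_+]_{R^{1/m}s_1}\le(-w+o(1))R^\rho ,
\]
and the same bound holds for $f_-$ at $R^{1/m}s_2$.

The map $W_0$ is injective on the closed unit disc, because $|W_0'+i|<1$
inside it. By Rouch\'e's theorem the image contains the disc
$|W_0|\le c_0$. The segment $[W_0(s_1),W_0(s_2)]$ therefore lifts to an
algebraic arc from $s_1$ to $s_2$ on which $\Re W_0$ is constant. Applying
(\ref{G2}) on this arc gives $v_R(\pm i)\le-2w+o(1)=v(\pm i)+o(1)$.

Since $\pi/2<\pi/\rho$, trigonometric convexity of the indicator of $D$
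(\S\ref{appind}) yields $\tilde v\le v$ in each quadrant. The maximum
principle in the right and left half-planes gives $\tilde v=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
The measure $\frac1{2\pi}\Delta v_R$ has mass $R^{-\rho}$ at each point
$\zeta_j/R$, where the $\zeta_j$ are the eigenvalues. It converges weakly
to $\frac1{2\pi}\Delta v$, which is carried by the listed rays and has no
atoms. The normal derivative of $b$ jumps by $2c_0\rho r^{\rho-1}$ across
each ray $\arg\zeta=\pm\theta_0$. This gives the ray the mass $c_0/\pi$ in
the unit disc, and (a) and (b) follow. In case (c) the jump is
$4c_0\rho r^{\rho-1}\sin(\rho\pi/2)$, and
$\sin(\rho\pi/2)=\cos\frac\pi{2l}$.
\end{proof}

\subsection{Localization}

Fix $\zeta$ with $a=\Re\zeta\ne0$, and $0<\eps<\min(1,|a|/4)$. Let
\[
E=\{x\in\RR:|x^m-Ra|\le2\eps R\},
\]
and let $\delta(x)$ be the distance from $x$ to $E$ in the metric
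$|q(x)|\,|x^m-Ra|\,dx$.

\begin{Lemma}\label{agmon}
Let $R$ be large, and let $u\in\mathcal D$ satisfy $\|P_{R\zeta}u\|\le1$.
Put $M_E=1+\sup_{x\in E}[u]_x$. Then
\[
|u(x)|\le C\max\{1,\,M_Ee^{-(1-\eps)\delta(x)}\}\qquad(x\in\RR),
\]
with $C$ independent of $u$ and $R$. If $E$ is empty, then $|u|\le C$.
\end{Lemma}

This is proved in \S\ref{pfagmon}.

\subsection{Proof of Proposition \ref{key}}\label{seckey}

We may assume $\|g(\zeta)\|\le1$. Put $M(\zeta)=\sup_x|u(x,\zeta)|$. The
functions $\log^+M$ and $\log^+[u]_0$ are subharmonic in $\CC_+$. By
(\ref{realbound}), $M$ is bounded on $\RR$.

\smallskip
\emph{I. The indicator of $u$.}
Integrate $(uf_\pm'-u'f_\pm)'=gf_\pm$ over the two half-lines and solve
for $u(0)$ and $u'(0)$. This gives
\[
|D|\,[u]_0\le[f_-]_0\|f_+\|_{L^2(0,\infty)}
 +[f_+]_0\|f_-\|_{L^2(-\infty,0)} .
\]
By Lemma~\ref{upper},
\begin{equation}\label{u0}
\log\bigl(|D|\,[u]_0\bigr)\le B(\zeta)+\Phi(\zeta)+o(|\zeta|^\rho).
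\end{equation}
For large $R$ there is $r\in[R,2R]$ such that $\log|D|\ge-Cr^\rho$ on
$|\zeta|=r$ (\S\ref{appind}). On the upper half of this circle, (\ref{u0})
and (\ref{G2}) give $[u]_x\le e^{Cr^\rho}$ for $|x|\le Kr^{1/m}$. Beyond
this interval $\Re\kappa^2\ge1$, if $K$ is large. Multiplying the equation
by $\bar u$ and integrating there bounds the $H^1$ norm of the tails by
$e^{Cr^\rho}$. The maximum principle in half-discs now gives
\[
\log^+M(\zeta)\le C(1+|\zeta|^\rho)\qquad(\zeta\in\overline{\CC_+}).
\]
Define
\[
\sigma(\zeta)=\limsup_{R\to\infty}R^{-\rho}\log^+M(R\zeta),\qquad
H=\sigma-\Phi .
\]
We write $\sigma(\theta)$ for $\sigma(e^{i\theta})$, and likewise for $H$
and $\Phi$. The function $\sigma(\theta)$ is nonnegative and
trigonometrically convex, and it vanishes at $0$ and $\pi$. Hence it is
continuous on $[0,\pi]$. For even $m$ it vanishes on $[\pi/2,\pi]$, by the
last assertion of Lemma~\ref{agmon}.

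\smallskip
\emph{II. We have $H\le\Phi$ on $[0,\pi]$ in cases (a) and (b), and on
$[0,\theta_0]\cup[\pi-\theta_0,\pi]$ in case (c).}
By continuity it is enough to consider $\zeta\in\CC_+$ with $a\ne0$ such
that $v=B$ near $\zeta$. By (\ref{u0}), uniformly for $\zeta'$ near
$\zeta$,
\[
R^{-\rho}\log^+[u(R\zeta')]_0\le\Phi(\zeta')+|B-v_R|(\zeta')+o(1).
\]
Average over a small disc centered at $\zeta$, use Proposition~\ref{det},
and shrink the disc. This gives
$\log^+[u(R\zeta)]_0\le(\Phi(\zeta)+o(1))R^\rho$.

The variation of $\Re W_0$ between $0$ and a real root of $s^m=a$ is
$\Phi(\zeta)$. So (\ref{G2}) gives
$\log M_E\le(2\Phi(\zeta)+C\eps+o(1))R^\rho$. Since $M\le CM_E$ by
Lemma~\ref{agmon}, we obtain $\sigma(\zeta)\le2\Phi(\zeta)$.

\smallskip
\emph{III. $H$ is trigonometrically convex on each interval where
$\sigma>0$.}
Let $\zeta_0\in\CC_+$ have $\sigma(\zeta_0)>0$ and $a_0=\Re\zeta_0\ne0$.
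Choose $R_j\to\infty$ and $x_j\in\RR$ such that the subharmonic functions
\[
w_j(\zeta)=R_j^{-\rho}\log^+|u(x_j,R_j\zeta)|
\]
satisfy $w_j(\zeta_0)\to\sigma(\zeta_0)$. We may assume that
$R_j^{-1/m}x_j\to s_0\in[-\infty,\infty]$.

Let $d(a)$ be the distance from $s_0$ to the real roots of $s^m=a$, in the
metric $|s|^k|s^m-a|\,ds$. The differential equation gives
$M_E\le R^C(M+1)$. Apply Lemma~\ref{agmon}, let $j\to\infty$, and then let
$\eps\to0$. For each $\zeta$ near $\zeta_0$ we get
\begin{equation}\label{wj}
\limsup_jw_j(\zeta)\le\max\{0,\sigma(\zeta)-d(a)\}.
\end{equation}
Taking $\zeta=\zeta_0$ shows that $d(a_0)=0$, that is, $s_0^m=a_0$.
Therefore, for $\zeta$ near $\zeta_0$,
\[
d(a)=c_0|a|^\rho+\frac{|s_0|^{l+1}}{l+1}-|a|\frac{|s_0|^{k+1}}{k+1}
=\Phi(\zeta)+\ell(\zeta),
\]
where $\ell$ is affine and $\ell(\zeta_0)=-\Phi(\zeta_0)$. By continuity
the right side of (\ref{wj}) equals $H-\ell$ near $\zeta_0$.

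The $w_j$ are locally uniformly bounded. The mean value inequality and
Fatou's lemma give, for small $r$,
\[
\sigma(\zeta_0)\le\frac1{2\pi}\int_0^{2\pi}H(\zeta_0+re^{it})\,dt
+\Phi(\zeta_0).
\]
Thus $H$ is subharmonic where $\sigma>0$ and $a\ne0$. In terms of
$\theta$, this says that $H''+\rho^2H\ge0$ on
$\{\sigma>0\}\setminus\{\pi/2\}$. Since $\Phi''$ is integrable, the measure
$H''+\rho^2H$ has the same atom at $\pi/2$ as the positive measure
$\sigma''+\rho^2\sigma$. This proves III.

\smallskip
\emph{IV. $\sigma\equiv0$.}
Suppose that $(\alpha,\beta)$ is a component of $\{\sigma>0\}$. Convexity
of $\sigma$ gives $\beta-\alpha\ge\pi/\rho$. We may assume
$\alpha+\beta\le\pi$: for even $m$ this is automatic, and for odd $m$ the
conclusions of I--III are invariant under $\theta\to\pi-\theta$. Then
$\Phi(\alpha)>0$, and $\Phi<\Phi(\alpha)$ on $(\alpha,\beta)$.

Let $\theta^*=\alpha+\pi/\rho\le\beta$. By III and (\ref{opp}),
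\[
H(\theta^*)\ge-H(\alpha)=\Phi(\alpha)>0 .
\]
As $H(\beta)\le0$, we have $\theta^*<\beta$, and so
$H(\theta^*)>\Phi(\theta^*)$. This contradicts II. Note that II applies at
$\theta^*$ in case (c) too, since there $\rho\le4/3$ and hence
$\theta^*\ge2\theta_0>\pi-\theta_0$.

\smallskip
\emph{V. Conclusion.}
Let $J$ be a compact interval, and fix $\zeta\in\CC_+$ with $a\ne0$. On
$J$ we have $\delta\ge cR^\rho$, while $\log M_E=o(R^\rho)$ by IV. By
Lemma~\ref{agmon}, $\|u\|_{L^2(J)}$ is bounded on each ray of
$\overline{\CC_+}$, except perhaps the imaginary one. The
Phragm\'en--Lindel\"of principle in sectors of opening less than
$\pi/\rho$ shows that it is bounded in $\CC_+$. It is then at most
$\sup_{\zeta\in\RR}\|u(\zeta)\|$, which does not depend on $J$. \qed

\subsection{Proofs of Theorem \ref{complete} and Corollary \ref{decay}}
\label{secdual}

Let $g_0,g_1\in L^2$ and $u(\zeta)=P_\zeta^{-1}(g_0+\zeta g_1)$. Suppose
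that
\begin{equation}\label{annih}
\int\bigl(g_0f_j+g_1(\zeta_0f_j+f_{j-1})\bigr)dx=0
\end{equation}
for all Jordan chains at $\zeta_0$. For $\psi\in L^2$, the coefficients of
the principal part of $P_\zeta^{-1}\psi$ at $\zeta_0$, if it is nonzero,
form a Jordan chain. Since $P_\zeta$ is its own transpose,
\[
\int\psi\,u(\zeta)\,dx=\int(g_0+\zeta g_1)P_\zeta^{-1}\psi\,dx .
\]
The principal part of the right side has the coefficients (\ref{annih}).
So $u$ has no pole at $\zeta_0$.

To prove (ii), assume (\ref{annih}) at all eigenvalues. Then $u$ is
entire. Apply Proposition~\ref{key} to $u(\zeta)/(\zeta+i)$ and to
$\overline{u(\bar\zeta)}/(\zeta+i)$. We get $\|u\|\le C(1+|\zeta|)$, so
$u$ is a polynomial. If it had a leading term $u_d\zeta^d\ne0$, then
$P_\zeta u$ would have the leading term $q^2u_d\zeta^{d+2}$, which is
impossible. Hence $u=0$ and $g_0=g_1=0$.

To prove (i), take $g_1=0$ and assume (\ref{annih}) in $\CC_+$. By
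Proposition~\ref{key}, the function $F(\zeta)=\int\bar g_0\,u(\zeta)\,dx$
is bounded in $\CC_+$. On $\RR$ it equals $\|u'\|^2+\|\kappa u\|^2$. By
Schwarz reflection and Liouville's theorem, $F$ is constant. As
$\zeta\to+\infty$, (\ref{realbound}) shows that $u$ is bounded in $L^2$
and that $qu\to0$ in $L^2_{\rm loc}$. So $u\to0$ weakly. Thus $F=0$,
which gives $u=0$ and $g_0=0$. \qed

For Corollary~\ref{decay}, fix $y_0>0$ and a smooth $\chi(y)$ equal to $0$
for $y\le0$ and to $1$ for $y\ge y_0$. The $L^2$-valued function
$u(\zeta)=\int e^{-i\zeta(y-y_0)}\chi U\,dy$ is entire. For real $\zeta$
it equals $P_\zeta^{-1}g(\zeta)$, where $g$ is the same transform of a
Schwartz function supported in $0\le y\le y_0$. So $P_\zeta^{-1}g$ has no
poles, and $g$ is bounded in $\CC_+$. By Proposition~\ref{key}, $u$ is
bounded in $\CC_+$. The Paley--Wiener theorem gives $U=0$ for $y>y_0$.
\qed

\subsection{Proof of Theorem \ref{radial}}\label{secradial}

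Lemma~\ref{elem} holds in $\RR^n$. For (i), apply its proof on lines
parallel to an axis, where $\kappa(|x|)$ is a monic polynomial of degree
$l$. For (ii), use the same proof on balls. So the inverse of the pencil
is meromorphic and satisfies (\ref{realbound}).

The space $L^2(\RR^n)$ is an orthogonal sum of invariant subspaces
$\{Y(x)F(|x|)\}$, where $Y$ is a homogeneous harmonic polynomial. By the
argument of \S\ref{secdual}, it suffices to prove Proposition~\ref{key} in
each of them. Put $N=n+2\deg Y$ and $f=r^{(N-1)/2}F$. The pencil becomes
\[
-\frac{d^2}{dr^2}+\kappa^2+\frac{\nu}{r^2}\quad\text{in }L^2(0,\infty),
\qquad \nu=\frac{(N-1)(N-3)}4 .
\]
Fix $r_1>0$, which replaces the base point $0$. We check the ingredients
of \S\ref{seckey}.

\emph{The solution $f_+$.} In Lemma~\ref{gron} the new term only adds a
bounded matrix to the system, for $r\ge r_1$. In Lemma~\ref{wkb} it adds
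at most $|\nu|/|z^2\kappa|$ to the integrand of $\mathcal V$, which is the
size of the existing terms. So the estimates of Lemmas
\ref{gron}--\ref{upper} hold on $[r_1,\infty)$, and $f_+$ is entire in
$\zeta$.

\emph{The Wronskian.} Write $f_\pm=r^{(N-1)/2}F_\pm$, where now $F_-$ is
the regular solution,
\[
F_-(r)=1+\int_0^r\!\!\int_0^t(s/t)^{N-1}\kappa(s)^2F_-(s)\,ds\,dt .
\]
Iteration gives $|F_-|+|F_-'|\le e^{C(1+|\zeta|)}$ on $[0,r_1]$. Hence
$v_R\le b+o(1)$. With Green's identity on the ball $|x|<r_1$, we also get
(\ref{u0}) at $r_1$, with $B=b$ and $\Phi=\phi$. For large real $\zeta$ we
have $F_-(r_1)\ge1$ and $F_-'(r_1)\ge1$. Moreover $r^{N-1}F_+F_+'$
satisfies the differential inequality (\ref{ff}), and
$D=r^{N-1}(F_+F_-'-F_+'F_-)$. So $v_R\to b$ on $\RR\setminus\{0\}$, and the
maximum principle gives $v_R\to b$ in $L^1_{\rm loc}$, as in case (a).

\emph{Localization.} Carry out the computation of \S\ref{pfagmon} in
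$\RR^n$, with radial $\chi,\Psi,\vartheta$. The only new term is
$\cos\vartheta$ times the squared angular gradient, which has the good
sign. The $H^1(\RR^n)$ norm of $YF$ controls $\sup_{r\ge r_1}|f|$. So
Lemma~\ref{agmon} holds on $[r_1,\infty)$.

Steps I--V now apply as for even $m$, with $M=\sup_{r\ge r_1}|f|$. They
bound the norm in $L^2(r_1,\infty)$ by $\sup_{\zeta\in\RR}\|f\|$. Letting
$r_1\to0$ proves completeness.

Taking $Y=1$, we obtain a bounded radial eigenfunction $F$ on $\RR^n$ with
$F(0)=1$ and some eigenvalue $\zeta$. For $|y\Im\zeta|<1$ the standard
integral
\[
U=\int_0^\infty\exp\bigl(i\tau^{l+1}t+i\zeta\tau^{k+1}y-\tau^{k+1}\bigr)
F(\tau x)\,d\tau
\]
solves $\Delta_xU+(|x|^k\partial_y-|x|^l\partial_t)^2U=0$. It is not
analytic at $0$, because
\[
|\partial_t^jU(0)|=\frac1{k+1}\,\Gamma\Bigl(\frac{j(l+1)+1}{k+1}\Bigr).
\]
The same integral proves Lemma~\ref{reduction}, if one uses $\partial_xU$
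when the eigenfunction vanishes at $0$. \qed

\section{Proof of auxiliary Lemmas}

\subsection{Proof of Lemmas \ref{elem} and \ref{gron}}\label{pfelem}

Let $J$ be a unit interval. The points of $J$ at distance at least
$1/(4l)$ from all roots of the monic polynomial $\kappa$ form a set of
measure at least $1/2$, on which $|\kappa|\ge(4l)^{-l}$. So
$|f|^2\le C\int_J\kappa^2|f|^2$ at some point of $J$, and therefore
$\int_J|f|^2\le C\int_J(|f'|^2+\kappa^2|f|^2)$. Summing over $J$ gives
Lemma~\ref{elem}(i).

If (ii) failed, there would be a sequence $f_j$, bounded in $H^1(J)$, with
$\|f_j\|_{L^2(J)}=1$ and $qf_j\to0$. This contradicts Rellich's theorem.

For Lemma~\ref{gron}, let $\mu\ge1$ satisfy $|\kappa'|\le\mu^2$ on the
path. Put $z_\pm=u'\pm\kappa u$ and $Z=(z_+,z_-,\mu u)$. Then
\[
z_\pm'=\pm\kappa z_\pm\pm\kappa'u-g,\qquad (\mu u)'=\tfrac\mu2(z_++z_-).
\]
Along the path this gives
\[
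d|Z|\le\bigl(|\Re(\kappa\,dx)|+3\mu|dx|\bigr)|Z|+2|g|\,|dx| .
\]
Also $[u]_x\le2|Z|\le C(\mu+|\kappa|)[u]_x$. Apply Gronwall's inequality,
with $\mu=CR^{1/2}$ for (\ref{G1}) and $\mu=CR^{(l-1)/(2m)}$ for
(\ref{G2}). The product of $\mu$ and the length of the path is
$O(R^{1/2})$ in the first case and $O(R^{\rho/2})$ in the second.

\subsection{Proof of Lemma \ref{wkb}}\label{pfwkb}

We use the Liouville--Green theorem of \S\ref{applg}. Applied on a real
half-line far to the right, locally uniformly in $\zeta$, it defines
$f_+$.

In region (a), join $x$ by a nearly horizontal segment to a distant point
of $\RR_+$, and continue along $\RR_+$. If $K$ is large, then $\kappa/z^l$
is close to $1$ on this path, so $\Re W$ increases. Here
$\mathcal V=O(|x|^{-l-1})$, which proves (a).

In region (b) we may assume, by conjugation, that
$\theta_0+\eps\le\arg\zeta\le\pi$, and also that $\eps<\pi/2-\theta_0$.
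Put $\beta=\pi/2-\theta_0-\eps/2$ and use the path
\[
z^{k+1}=x^{k+1}+te^{i\beta},\qquad t\ge0 .
\]
On it $|z|\ge x$ and $0\le\arg z\le\beta/(k+1)$. We have
\[
(k+1)\frac{dW}{dt}=e^{i\beta}z^m\bigl(1+O(z^{-1})\bigr)
 -e^{i\beta}\zeta\bigl(1+O(z^{-1})\bigr).
\]
Since $(\pi/2-\theta_0)(l+1)/(k+1)=\pi/2$, the arguments of
$e^{i\beta}z^m$ and $-e^{i\beta}\zeta$ have modulus at most
$\pi/2-\eps/2$. For $x\ge x_0(\eps)$ it follows that $\Re W$ increases and
that $|\kappa|\ge c|z|^k(|z|^m+|\zeta|)$. Consequently
$|\kappa^{(j)}|\le C|\kappa||z|^{-j}$ for $j=1,2$, and
\[
\mathcal V\le C\int\frac{|dz|}{|z|^2|\kappa|}\le\frac C{|\zeta|}.
\]
The path eventually lies in region (a), because $\beta/(k+1)<\pi/(2l+2)$.
So the solution that it defines is $f_+$. In both regions the formula for
$f_+'$ follows from the bound on $\eta'$ in \S\ref{applg} and from
$\kappa'/\kappa^2=O(|\zeta|^{-1})$.

\subsection{Proof of Lemma \ref{upper}}\label{pfupper}

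Take the spectral parameter $R\zeta$ with $|\zeta|=1$. Start from
Lemma~\ref{wkb}(a) at $s=K$ and move to the left with (\ref{G2}). This
gives
\begin{equation}\label{right}
\log[f_+]_{R^{1/m}s}\le(\phi(\zeta)+o(1))R^\rho\qquad(a_+^{1/m}\le s\le K),
\end{equation}
and $\log[f_+]_0\le(2\phi(\zeta)+o(1))R^\rho$.

So the subharmonic function $\log^+[f_+]_0$ has finite type of order
$\rho$, and its indicator is at most $2c_0$ at $\theta=0$. By
Lemma~\ref{wkb}(b) and (\ref{G1}), the indicator vanishes for
$\theta_0<|\theta|\le\pi$, and hence also at $\pm\theta_0$. Convexity on
$[-\theta_0,0]$ and on $[0,\theta_0]$ gives the first bound of the lemma.

Now (\ref{G2}), started at $0$, gives
$\log[f_+]_{R^{1/m}s}\le(b(\zeta)+\phi(\zeta)+o(1))R^\rho$ for
$0\le s\le a_+^{1/m}$. For $x\ge KR^{1/m}$ we have $|f_+|\le Ce^{-\Re W}$
and $\Re W'\ge1$. Together with (\ref{right}), these estimates give the
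second bound.

\subsection{Proof of Lemma \ref{reflect}}\label{pfreflect}

Suppose that there is such a sequence, and let $R$ run through it. Fix
$\eps>0$ with $2\eps<\pi/2-\theta_0$. The sectors
\[
\Omega_+=\{|\arg\zeta|>\theta_0+\eps\},\qquad
\Omega_-=\{|\arg\zeta|<\pi/2-\eps\}
\]
cover $\CC^*=\CC\setminus\{0\}$, and their intersection lies in $\Sigma$.
Fix $x_0>0$ so large that $q>0$ on $[x_0-1,\infty)$ and that
Lemma~\ref{wkb}(b) and its mirror image apply. Put $I=[x_0,x_0+1]$. Below,
$f_\pm$ is taken at $R\zeta$, and the estimates are locally uniform in
$\zeta\in\Omega_\pm$.

\smallskip
\emph{I. For large $R$ we have $f_\pm(x_0)\ne0$ and
$|f_\pm'(x_0)|\le CR|f_\pm(x_0)|$.}
For $f_+$ this is Lemma~\ref{wkb}(b). For $f_-$, write
$R\zeta=re^{i\theta}$, with $\cos\theta\ge\sin\eps$. Then
\[
\Re(e^{-i\theta}\kappa^2)=(p^2+r^2q^2)\cos\theta-2rpq\ge cr^2q^2-C1_J
\qquad(x\le x_0)
\]
for a compact interval $J\subset(-\infty,x_0]$. Here we used that $pq<0$
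near $-\infty$, because $m$ is odd. Multiply the equation by
$e^{-i\theta}\bar f_-$, integrate, and use Lemma~\ref{elem}(ii):
\[
|f_-f_-'|(x_0)\ge c\int_{-\infty}^{x_0}\bigl(|f_-'|^2+r^2q^2|f_-|^2\bigr)>0.
\]
On $[x_0-1/r,x_0]$ we have $|\kappa|\le Cr$, so $|f_-'|^2+r^2|f_-|^2$
changes there by a bounded factor. The integral is therefore at least
$c|f_-'(x_0)|^2/r$, which proves I.

\smallskip
\emph{II. Gluing.}
Put
\[
h_\pm(x,\zeta)=e^{W(x)-W(x_0)}f_\pm(x)/f_\pm(x_0).
\]
For $x\in I$ we have
\[
[f_\pm]_x\le|f_\pm(x_0)|\,e^{-\Re(W(x)-W(x_0))+o(R)}.
\]
For $f_+$ this is Lemma~\ref{wkb}(b). For $f_-$ it follows from I and
(\ref{G1}), since $\Re\kappa<0$ on $I$ when $\zeta\in\Omega_-$. Apply
(\ref{G1}) once more, on the shortest segment from $I$ to a complex point
$x$. For $|x|\le T$ we get
\begin{equation}\label{hbound}
R^{-1}\log^+|h_\pm|\le C_T|\zeta|\dist(x,I)+o(1),
\end{equation}
with $C_T$ independent of $\zeta$.

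Let $\zeta\in\Omega_+\cap\Omega_-$. Lemma~\ref{wkb}(b) and its mirror
image give $|f_\pm(\pm x_0)|\ge e^{-CR}$. By (\ref{G1}) and I, also
$|f_-(x_0)|\ge e^{-CR}$. The solution $f_+/f_+(x_0)-f_-/f_-(x_0)$ vanishes
at $x_0$. Its derivative there is $-D/(f_+f_-)(x_0)$, which is
$O(e^{-cR^\rho})$ by our assumption. Since $\rho>1$, (\ref{G1}) shows that
$h_+-h_-\to0$ locally uniformly in $\CC\times(\Omega_+\cap\Omega_-)$.

The upper regularizations of $\limsup R^{-1}\log^+|h_\pm|$ therefore fit
together to give one plurisubharmonic function $\psi$ on
$\CC\times\CC^*$. By (\ref{hbound}),
\[
0\le\psi(x,\zeta)\le C_T|\zeta|\dist(x,I)\qquad(|x|<T).
\]

\smallskip
\emph{III. $\psi\equiv0$.}
Let $x_1\notin\RR$. Take a large upper or lower half-disc $G$, centered at
$0$, which contains $x_1$ and has $I$ on its boundary. Let $\omega=\Re F$
be the harmonic measure of $I$ in $G$, with $F$ holomorphic. For $t>0$ the
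function
\[
x\mapsto\psi\bigl(x,\zeta e^{t(F(x)-F(x_1))}\bigr)
\]
is subharmonic in $G$. It tends to $0$ at every point of $I$. On the rest
of $\partial G$ its upper limit is at most $C|\zeta|e^{-t\omega(x_1)}$. By
the maximum principle, $\psi(x_1,\zeta)\le C|\zeta|e^{-t\omega(x_1)}$.
Letting $t\to\infty$ shows that $\psi$ vanishes almost everywhere, hence
everywhere.

\smallskip
\emph{IV. The contradiction.}
Let $h=h_+(\cdot,-1)=\sum_jh_jx^j$. Then $h(x_0)=1$. By III and Hartogs'
lemma, $|h|\le e^{o(R)}$ on compact subsets of $\CC$. The function $h$
solves $h''=2\kappa h'+\kappa'h$ with $\kappa=p+Rq$, that is,
\begin{equation}\label{transport}
2xh'+\frac{xq'}{q}\,h=\frac{x}{Rq}\,(h''-2ph'-p'h).
\end{equation}
Choose $r_0>x_0$ such that $q\ne0$ and $|xq'/q-k|\le1/2$ for $|x|\ge r_0$.
Let $\|\cdot\|_r$ be the normalized $L^2$ norm on $|x|=r$, and put
\[
S(r)=\|h\|_r^2+\|xh'\|_r^2=\sum_j(1+j^2)|h_j|^2r^{2j}.
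\]
Since $k\ge1$, we have $(2j+k)^2\ge1+j^2$ for all $j\ge0$. So for
$r_0\le r\le2r_0$ the left side of (\ref{transport}) has norm at least
$\frac12S^{1/2}$. The right side has norm at most
$CR^{-1}(\|x^2h''\|_r+S^{1/2})$. For large $R$ we obtain
\[
(r\partial_r)^2S\ge\|x^2h''\|_r^2\ge cR^2S\qquad(r_0\le r\le2r_0).
\]
As $S'\ge0$ and $S(r_0)\ge c|h(x_0)|^2=c$, this gives
$S(2r_0)\ge ce^{cR}$. That contradicts $|h|\le e^{o(R)}$.

\subsection{Proof of Lemma \ref{agmon}}\label{pfagmon}

Let $\chi=\chi_0(x^m/R-a)$, where $\chi_0$ is smooth, vanishes on
$[-\eps,\eps]$ and equals $1$ outside $[-2\eps,2\eps]$. Put
\[
\Psi=\min\{(1-\eps)\delta,\log M_E\},\qquad w=\chi e^\Psi u .
\]
If $E$ is empty, take $M_E=1$ and $\Psi=0$. The derivatives of $\chi$ are
supported in $E$, where $\Psi=0$, and $\|\chi'\|+\|\chi''\|\le C$. Hence
\begin{equation}\label{rhs}
\|e^\Psi P_{R\zeta}(\chi u)\|\le CM_E .
\end{equation}

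Introduce
\[
\kappa_1=q\,(x^m-R\zeta),\qquad \lambda=|q|(|x|^m+R),\qquad
\mathcal Q=\|w'\|^2+\|\lambda w\|^2 .
\]
Then $|\kappa_1|\le C\lambda$ and $|\kappa-\kappa_1|\le C(1+|x|)^{l-1}$.
Outside a fixed compact interval, $(1+|x|)^{l-1}\le CR^{-1/m}\lambda$.
Together with Lemma~\ref{elem}(ii), this gives
\begin{equation}\label{small}
\|w\|^2+\int|\kappa^2-\kappa_1^2|\,|w|^2=o(1)\,\mathcal Q .
\end{equation}

On the support of $\chi$ we have $|x^m-Ra|\ge c(|x|^m+R)$. There we write
\[
x^m-R\zeta=\pm|x^m-R\zeta|e^{i\vartheta},\qquad|\vartheta|<\pi/2 .
\]
Then $\kappa_1^2=|\kappa_1|^2e^{2i\vartheta}$ and, with $\tau=1-\eps$,
\[
\cos\vartheta\ge c,\qquad|\kappa_1|\ge c\lambda,\qquad
|\vartheta'|\le CR^{-1/m},\qquad|\Psi'|\le\tau|\kappa_1|\cos\vartheta .
\]
Integration by parts gives
\begin{multline*}
\int e^{-i\vartheta}\bar w\,e^\Psi P_{R\zeta}(\chi u)\\
=\int e^{-i\vartheta}\Bigl[(w'-\Psi'w)
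 (\bar w'+\Psi'\bar w-i\vartheta'\bar w)+\kappa^2|w|^2\Bigr].
\end{multline*}
By (\ref{small}), dropping $\vartheta'$ and replacing $\kappa$ by
$\kappa_1$ changes the right side by $o(1)\mathcal Q$. The real part of
the remaining integrand is at least
\begin{align*}
&\cos\vartheta\bigl(|w'|^2+(|\kappa_1|^2-\Psi'^2)|w|^2\bigr)
 -2|\Psi'\sin\vartheta|\,|w'|\,|w|\\
&\quad\ge\cos\vartheta\bigl((1-\tau)|w'|^2
 +(1-\tau^2\cos^2\vartheta-\tau\sin^2\vartheta)|\kappa_1w|^2\bigr)\\
&\quad\ge\eps\cos\vartheta\bigl(|w'|^2+|\kappa_1w|^2\bigr).
\end{align*}
So (\ref{rhs}) gives $\mathcal Q\le CM_E\|w\|$ for large $R$. By
(\ref{small}), $\sup|w|\le C\mathcal Q^{1/2}\le CM_E$. Outside $E$ this is
the assertion of the lemma, and on $E$ the assertion is trivial.

\section{Appendix}

\subsection{The Liouville--Green theorem}\label{applg}

Let $\Gamma$ be a path from $x$ to $\infty$, near which $\kappa=W'$ and
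$V$ are holomorphic and $\kappa\ne0$. Suppose that $\Re W$ increases to
$+\infty$ along $\Gamma$ and that
\[
\mathcal V=\int_\Gamma\bigl|\kappa^{-1/2}(\kappa^{-1/2})''-V/\kappa\bigr|
\,|dz|<\infty .
\]
Then $f''=(\kappa^2+V)f$ has a unique solution
$\kappa^{-1/2}e^{-W}(1+\eta)$ with $\eta\to0$ along $\Gamma$. At $x$ it
satisfies $|\eta|+|\eta'/\kappa|\le C(e^{\mathcal V}-1)$
\cite[Ch.~6, Theorem 11.1]{Ol}. It is obtained by a uniformly convergent
iteration, and so depends holomorphically on parameters.

\subsection{Indicators}\label{appind}

For the following facts see \cite[Ch.~I]{Le} and \cite{Az}. Let $U$ be
subharmonic near a closed sector, with $U\le C(1+|\zeta|^\rho)$ in it. Its
indicator $\sigma(\theta)=\limsup_{r\to\infty}r^{-\rho}U(re^{i\theta})$ is
\emph{trigonometrically convex}. This means that
\[
\sigma(\theta)\sin\rho(\theta_2-\theta_1)\le
\sigma(\theta_1)\sin\rho(\theta_2-\theta)
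+\sigma(\theta_2)\sin\rho(\theta-\theta_1)
\]
whenever $\theta_1<\theta<\theta_2<\theta_1+\pi/\rho$. A finite function
with this property is continuous in the interior of its interval. For
continuous $\sigma$ the property is equivalent to
$\sigma''+\rho^2\sigma\ge0$, and to subharmonicity of
$r^\rho\sigma(\theta)$. Letting $\theta_2\to\theta_1+\pi/\rho$, we see
that a continuous trigonometrically convex function on
$[\theta_1,\theta_1+\pi/\rho]$ satisfies
\begin{equation}\label{opp}
\sigma(\theta_1)+\sigma(\theta_1+\pi/\rho)\ge0 .
\end{equation}
If the sector is the whole plane, then
$U(re^{i\theta})\le(\sigma(\theta)+o(1))r^\rho$ uniformly in $\theta$.

If $D\not\equiv0$ is entire and $\log|D|\le C(1+|\zeta|^\rho)$, the
minimum modulus theorem provides, for each large $R$, a circle
$|\zeta|=r\in[R,2R]$ on which $\log|D|\ge-C'r^\rho$.

\subsection{Sequences of subharmonic functions}\label{appsub}

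Let $v_j$ be subharmonic in a domain and locally uniformly bounded above.
Unless $v_j\to-\infty$ locally uniformly, a subsequence converges in
$L^1_{\rm loc}$ to a subharmonic function $v$. Along it,
\begin{equation}\label{hartogs}
\limsup_j\sup_Xv_j\le\sup_Xv
\end{equation}
for every compact set $X$ \cite[Theorem 4.1.9]{HorI}. In particular, if
$\limsup v_j\le0$ pointwise, then this holds locally uniformly (Hartogs'
lemma). The upper regularization of the upper limit of a locally uniformly
bounded sequence of plurisubharmonic functions is plurisubharmonic
\cite[Ch.~2]{Kl}.

\end{document}
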